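\documentclass[aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Propagating Torsion and the Maximal Number of Degrees of Freedom
in Higher Dimensional Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In first order form, the Lanczos-Lovelock action lets the torsion propagate.
It has been argued that the number of local degrees of freedom is largest for
the Chern-Simons coefficients, and that for generic coefficients the torsion
is overdetermined. It is shown here that the opposite is true. In each odd
dimension $d\geq5$, every theory that is nonlinear in the curvature and is not
of Chern-Simons type has an open sector of torsional solutions with exactly
$d(d+1)(d-3)/4$ degrees of freedom. No sector with independent constraints can
have more. The Chern-Simons theories have exactly $(d-1)/2$ fewer. No
genericity assumption is made on the coefficients. In even dimensions the
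Born-Infeld coefficients give no gain in the rank of the symplectic matrix,
but the exact count is left open.
\end{abstract}
\maketitle

\section{Introduction}

Beyond four dimensions, general covariance and second order field equations no
longer single out the Einstein-Hilbert action. They leave the whole
Lanczos-Lovelock ({\bf LL}) family \cite{Lovelock}, and some further principle
is needed to choose among its members. Troncoso and Zanelli \cite{TZ} proposed
to treat the vielbein and the spin connection as independent, and to ask for
as many degrees of freedom as possible. They concluded that this selects the
Chern-Simons ({\bf CS}) theories in odd dimensions and the Born-Infeld
({\bf BI}) theories in even ones. Their argument compares integrability
conditions. It does not count the degrees of freedom of the competing
theories.

In this paper that count is carried out for every odd $d\geq5$ and every choice
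of coefficients. All theories of degree at least two in the curvature have
\begin{equation}
{\cal N}_{\max}=\tfrac14\,d(d+1)(d-3) \label{Nmax}
\end{equation}
degrees of freedom, except the CS theories, which have
${\cal N}_{\max}-(d-1)/2$. In five dimensions the two numbers are $15$ and
$13$. Thus the number of degrees of freedom does characterize CS gravity, but
as the unique minimum among the nonlinear theories. The proof also supplies,
in all odd dimensions, the genericity hypothesis on which the accepted CS count
rests.

The analysis is local, and the fields are real analytic with invertible
vielbein. As in \cite{BGH}, the number ${\cal N}$ of degrees of freedom is half
the number of arbitrary functions of $d-1$ variables in the general solution,
modulo gauge transformations. It is defined in {\em regular sectors}: open
parts of the constraint surface where the constraints are independent and the
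symplectic matrix has constant rank \cite{BGH,MTZ}. The number attributed to a
theory is the largest among its regular sectors.

Section II reviews the field equations and the earlier work. Section III
reduces the count to the invertibility of a finite matrix. Section IV proves
that invertibility and contains the main theorem. Even dimensions and explicit
torsional terms are considered in Section V, and Section VI closes with a
discussion.

\section{Lanczos-Lovelock Theory with Torsion}

\subsection{Field Equations}

With wedge products understood, the action is
\begin{equation}
I=\int\sum_p\alpha_p\,\epsilon_{a_1\cdots a_d}R^{a_1a_2}\cdots
R^{a_{2p-1}a_{2p}}e^{a_{2p+1}}\cdots e^{a_d}.
\end{equation}
Put $c_p=(d-2p)\alpha_p$. Then
$\delta I=\int\delta e^a{\cal E}_a+\delta\omega^{ab}{\cal E}_{ab}$, where, with
the contracted indices omitted,
\begin{equation}
{\cal E}_a=\sum_pc_p\,\epsilon_{a\cdots}R^pe^{d-2p-1},\qquad
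{\cal E}_{ab}=\sum_pp\,c_p\,\epsilon_{ab\cdots}R^{p-1}Te^{d-2p-1}.
\end{equation}
A theory is described by the polynomial $\Upsilon(x)=\sum c_px^p$, whose degree
$k\leq[(d-1)/2]$ will be called the degree of the theory. The Einstein-Hilbert
action has $k=1$. The coefficients selected in \cite{TZ} are those with
$\Upsilon\propto(x-x_0)^{[(d-1)/2]}$. In odd dimensions these are the CS
theories for the (A)dS groups or, if $x_0=0$, the Poincar\'e group
\cite{Cham}. In even dimensions they are the BI theories.

\subsection{Earlier Counts}

If the torsion is set to zero, a generic LL theory has the $d(d-3)/2$ degrees
of freedom of General Relativity \cite{TeZ}. The first order analysis of
\cite{DDMM} also removes the torsion, by a Lagrange multiplier. With free
torsion, Ba\~nados, Garay and Henneaux \cite{BGH} obtained the count for CS
theories under a maximal rank hypothesis, which they verified for gravity in
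five dimensions.

Away from the CS point, the torsion has usually been regarded as overdetermined
\cite{TZ,CGW}. Exact torsional solutions have been obtained from symmetric
Ans\"atze, typically for tuned couplings \cite{CGW,CvS}. The question of which
torsional modes propagate goes back to \cite{MZ}, and a recent account still
leaves it unsettled \cite{MRR}.

\subsection{The Consistency Conditions}

By the Bianchi identities, $D{\cal E}_a$ is an algebraic expression in $e$, $R$
and $T$. It was observed in \cite{TZ} that in general it is not a multiple of
$e^b{\cal E}_{ba}$, and $D{\cal E}_a=0$ was therefore read as an additional
restriction. However, Lorentz and diffeomorphism invariance give the Noether
identities \cite{MRD}
\begin{equation}
D{\cal E}_{ab}=e_{[a}{\cal E}_{b]},\qquad
D{\cal E}_a=(i_aT^b)\,{\cal E}_b+(i_aR^{bc})\,{\cal E}_{bc}, \label{Noether}
\end{equation}
where $i_a$ is contraction with the frame dual to $e^a$. Hence $D{\cal E}_a=0$
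holds at any point where the field equations hold, for all $\alpha_p$ and all
$d$. The condition is true, but it is not additional. To compare the theories
one has to solve their Cauchy problem.

\section{The Cauchy Problem}

\subsection{Constraints and Symplectic Matrix}

Let $m=d-1$ and $N=d(d+1)/2$, and write ${\bf A}^A=(e^a,\omega^{ab})$ for the
$N$ one-forms. Introduce generators $\theta_a$, $a=0,\dots,m$, and one more,
$\theta_{0'}$, all anticommuting with each other and with the $dx^\mu$. They
span a space $U$ of dimension $m+2$. Define the even elements
\begin{equation}
e=\theta_ae^a,\qquad F=-\theta_a\theta_bR^{ab}+\theta_{0'}\theta_aT^a,\qquad
P(F,e)=\sum_pc_pF^pe^{m-2p}.
\end{equation}
Up to constant factors, the components of $P$ without $\theta_{0'}$ are the
${\cal E}_a$, and those with $\theta_{0'}$ are the ${\cal E}_{ab}$. The field
equations are therefore $P=0$.

Take coordinates $(t,x^i)$, $i=1,\dots,m$. From now on $e$ and $F$ denote the
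spatial parts, and $e_t$, $F_t$ the coefficients of $dt$. The equations split
into $N$ constraints and $mN$ evolution equations,
\begin{align}
K&:=P(F,e)=0, \label{K}\\
P_F\,F_t+P_e\,e_t&=0, \label{evol}
\end{align}
where subscripts on $P$ are formal derivatives. The velocities
$\partial_t{\bf A}_i$ enter linearly through $F_t$. Their coefficient is the
symplectic matrix
\begin{equation}
\Omega(u,w)=P_F\,u\,w,\qquad u,w\in\Lambda^2U\otimes{\rm span}(dx^i).
\end{equation}
The right side has top degree in the $\theta$'s and the $dx^i$, and is
identified with a number. In components,
$\Omega^{ij}_{AB}\propto\partial K_A/\partial F^B_{ij}$.

A {\em point} of the constraint surface is a pair $(e,F)$ of spatial forms at
one point of space, with $e$ of rank $m$ and $K=0$. We call it
\begin{itemize}
\item {\em nondegenerate} if $\Omega$ is invertible;
\item {\em solvable} if, for some covector $\nu$, no nonzero $Y\nu$ with
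$Y\in\Lambda^2U$ is a null vector of $\Omega$.
\end{itemize}
A nondegenerate point is solvable, and at a solvable point
$\partial K/\partial F$ has rank $N$.

No metric appears in these conditions, which are covariant under $GL(U)$. Any
$e$ of rank $m$ can thus be brought to the spacelike form $\theta_idx^i$. The
shift $F\to F+x_0e^2$ does not affect them either, and merely translates the
argument of $\Upsilon$.

\subsection{Counting the Solutions}

Take a real solvable point, with $\nu=dx^1$. The matrix
$\partial K_A/\partial(\partial_1{\bf A}^B_j)$ consists of $N$ independent rows
of $\Omega$, so (\ref{K}) can be solved for $N$ of the derivatives
$\partial_1{\bf A}_j^B$. By the Cauchy-Kovalevskaya theorem, the nearby
analytic solutions of the constraints are parametrized by the other $(m-1)N$
components, as functions of $m$ variables, and by $N$ functions of $m-1$
variables. In particular the constraints are independent.

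Suppose that the point is nondegenerate, and prescribe analytic $e_t$ and
$\omega_t$ making the vielbein invertible. Then (\ref{evol}) can be solved for
all the $\partial_t{\bf A}_i$, and the same theorem gives a unique local
solution for each set of initial data. On this solution the ${\cal E}_A$ have
no $dt$ component. The identities (\ref{Noether}) have the form
$d{\cal E}_A=M_A{}^B{\cal E}_B$ with analytic one-forms $M_A{}^B$, and reduce to
\begin{equation}
\partial_tK_A=(M_t)_A{}^BK_B .
\end{equation}
So $K$ stays zero, all the field equations hold, and no further condition
arises.

Any solution can be put in the gauge $\omega_t=0$, $e^a_t=\delta^a_0$. One
chooses a hypersurface, coordinates on it and a Lorentz frame along it, and
transports them along the autoparallels tangent to the zeroth frame vector.
These choices amount to $1+m+d(d-1)/2=N$ functions of $m$ variables. None of
these functions acts trivially, since a transformation that preserves $e$ and
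$\omega$ is fixed by its value at one point. There remain $(m-2)N$ functions,
so ${\cal N}=(m-2)N/2={\cal N}_{\max}$. This agrees with the Dirac count for
$2mN$ canonical variables with $mN$ second class and $N$ first class
constraints.

In any other regular sector the $N$ constraints and the $N$ residual gauge
functions are still present. Null vectors of $\Omega$ can only add constraints
or gauge freedom. We have obtained:

\medskip\noindent{\bf Lemma 1:} In any dimension, a regular sector has
${\cal N}\leq{\cal N}_{\max}$. Near a real nondegenerate point, all analytic
solutions of the constraints evolve into solutions of the field equations, and
${\cal N}={\cal N}_{\max}$.

\subsection{The Chern-Simons Deficit}

Contracting (\ref{K}) with a spatial vector $\xi$ gives
\begin{equation}
\Omega(i_\xi F,w)=-P_e\,(i_\xi e)\,w . \label{contract}
\end{equation}
For a CS theory in $d=2q+1\geq5$, a shift makes $P\propto F^q$. Then $P_e=0$ and
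the $i_\xi F$ are null vectors, as found in \cite{BGH}. If they are
independent, ${\rm rank}\,\Omega\leq mN-m$. If not, we may assume that $F$
contains no $dx^1$. The vectors $u$ without $dx^1$ then form an isotropic
subspace of codimension $N$, so ${\rm rank}\,\Omega\leq2N<mN-m$.

We use the following result of \cite{BGH}. A CS theory has $mN$ primary
constraints with bracket matrix $\Omega$, together with $N$ first class
constraints, and no others. In a regular sector this gives
${\cal N}=\frac12{\rm rank}\,\Omega-N$. Hence:

\medskip\noindent{\bf Lemma 2:} A regular sector of a CS theory has
${\cal N}\leq{\cal N}_{\max}-m/2$. Equality holds near a real solvable point
where $\ker\Omega$ has dimension $m$.

\subsection{Reduction to the Leading Term}

Rescaling $F$ replaces a theory of degree $k$ by
\begin{equation}
P_\varepsilon=\varepsilon^kP(F/\varepsilon,e)/c_k=F^ke^{m-2k}+O(\varepsilon).
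\label{scale}
\end{equation}
At a real solvable point $F_0$ of the leading term, the implicit function
theorem gives real solutions $F_\varepsilon\to F_0$ of $P_\varepsilon=0$.
Solvability is an open condition, and the rank of $\Omega$ cannot drop under a
small change. Therefore:

\medskip\noindent{\bf Lemma 3:} If $F^ke^{m-2k}$ has a real solvable point,
then every theory of degree $k$ has one at which the rank of $\Omega$ is at
least as large.

\section{Maximal Sectors in Odd Dimensions}

Let $m=2q\geq4$. Group the spatial indices into pairs $(\alpha,\alpha')$,
$\alpha=1,\dots,q$, and regard $\theta_0,\theta_{0'}$ as the pair $\alpha=0$.
Without summation, define the commuting elements
\begin{equation}
J_\alpha=\theta_\alpha\theta_{\alpha'},\quad
\sigma_\alpha=dx^{\alpha'}dx^\alpha,\quad
\rho_i=\theta_idx^i,\quad e_\alpha=\rho_\alpha+\rho_{\alpha'} .
\end{equation}
They satisfy $J_\alpha\sigma_\alpha=\rho_\alpha\rho_{\alpha'}=e_\alpha^2/2$. Put
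$\sigma=\sum\sigma_\alpha$. The cases $k=q$ and $k<q$ need different
constructions.

\subsection{$k=q$: Chern-Simons Gravity}

For $P=F^q$ take $F_0=\sum_{\alpha=0}^qJ_\alpha f_\alpha$, with two-forms
$f_\alpha$. The constraints read $\prod_{\gamma\neq\alpha}f_\gamma=0$ for each
$\alpha$. Let $\Phi_{\alpha\beta}=\prod_{\gamma\neq\alpha,\beta}f_\gamma$. The
matrix $\Omega$ splits into two kinds of blocks.
\begin{itemize}
\item The components with one $\theta$ from pair $\alpha$ and one from pair
$\beta$ form a block. It is invertible if the pairing
$(u,w)\mapsto\Phi_{\alpha\beta}uw$ of one-forms is nondegenerate.
\item The components $\sum J_\alpha u_\alpha$ form a block, whose kernel is
given by
\begin{equation}
\sum_{\beta\neq\alpha}\Phi_{\alpha\beta}u_\beta=0,\qquad\alpha=0,\dots,q.
\label{cartan}
\end{equation}
\end{itemize}

For $q=2$ we use the solution of \cite{BGH},
\begin{equation}
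f_0=\sigma_1+\sigma_2,\quad f_1=\sigma_1-\sigma_2,\quad
f_2=dx^1dx^2+dx^{1'}dx^{2'}. \label{five}
\end{equation}
These forms are nondegenerate and their mutual products vanish. Equations
(\ref{cartan}) determine $u_1$ and $u_2$ from $u_0$, so $\dim\ker\Omega\leq4$.

For $q\geq3$ take
\begin{equation}
f_0=f_1=\tau:=\sum_{\gamma=1}^qy_\gamma\sigma_\gamma,\qquad
f_2=\dots=f_q=\sigma,\qquad y_\gamma=\exp(2\pi\sqrt{-1}\,\gamma/q). \label{roots}
\end{equation}
These forms are real if the coordinates of pairs with conjugate $y_\gamma$ are
taken to be complex conjugates. The products $\tau\sigma^{q-1}$ and
$\tau^2\sigma^{q-2}$ are proportional to the first two elementary symmetric
functions of the $y_\gamma$. Both vanish, so the constraints hold.

Each $\Phi_{\alpha\beta}$ equals $\tau^h\sigma^{q-1-h}$ with $h=0,1$ or $2$.
With $y_\gamma$ omitted, the $h$-th elementary symmetric function is
$(-y_\gamma)^h$. The coefficient of $\prod_{\delta\neq\gamma}\sigma_\delta$ in
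$\Phi_{\alpha\beta}$ is thus
\begin{equation}
\Phi^{(\gamma)}_{\alpha\beta}=h!\,(q-1-h)!\,(-y_\gamma)^h\neq0,
\end{equation}
and the blocks of the first kind are invertible.

System (\ref{cartan}) splits into two copies of each matrix $\Phi^{(\gamma)}$,
whose diagonal is zero. On vectors of zero sum supported on $\{0,1\}$ or on
$\{2,\dots,q\}$, this matrix acts as $-\Phi^{(\gamma)}_{01}$ or
$-\Phi^{(\gamma)}_{23}$. On the two-dimensional invariant complement it is not
zero. Its corank is therefore at most one, and $\dim\ker\Omega\leq m$.

In both cases the $i_\xi F_0$ are independent, so they span the kernel. If
$i_\xi F_0=Y\nu\neq0$, then $i_\xi\sigma$ and $i_\xi\tau$ (or $i_\xi f_1$, when
$q=2$) are both multiples of $\nu$. This forces $\nu$ into one of the planes
${\rm span}(dx^\gamma,dx^{\gamma'})$. A generic $\nu$ avoids these planes,
which proves:

\medskip\noindent{\bf Lemma 4:} For every $q\geq2$ and every $e$ of rank $m$,
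the CS theory has a real solvable point with $\dim\ker\Omega=m$.

\subsection{$k=q$: Away from the Chern-Simons Point}

Shift $F$ so that the roots of $\Upsilon$ add up to zero. If the theory is not
CS, then (\ref{scale}) becomes
\begin{equation}
P_\varepsilon=F^q+\kappa\,\varepsilon^sF^{q-s}e^{2s}+O(\varepsilon^{s+1}),
\qquad\kappa\neq0,\quad2\leq s\leq q .
\end{equation}
Let $F_\varepsilon=F_0+O(\varepsilon^s)$ solve the constraints, with $F_0$ as
above. By (\ref{contract}), $\Omega(i_\xi F_\varepsilon,w)=O(\varepsilon^s)$.
The form $F^{q-s+1}e^{2s-1}$ has degree $m+1$ and vanishes. Contracting it with
a vector $\zeta$ gives
\[
(q-s+1)F^{q-s}e^{2s-1}i_\zeta F=-(2s-1)F^{q-s+1}e^{2s-2}i_\zeta e .
\]
Inserting this in (\ref{contract}),
\begin{align}
\Omega(i_\xi F_\varepsilon,i_\zeta F_\varepsilon)
&=\kappa\,\varepsilon^s\,\frac{2s(2s-1)}{q-s+1}\,{\cal B}(\xi,\zeta)
+O(\varepsilon^{s+1}),\\
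{\cal B}(\xi,\zeta)&:=F_0^{q-s+1}e^{2s-2}(i_\xi e)(i_\zeta e).
\end{align}
On a fixed complement of the $i_\xi F_0$, the form $\Omega$ stays invertible.
Eliminating that complement changes the above block only at order
$\varepsilon^{2s}$. So $\Omega$ is invertible for small $\varepsilon\neq0$,
provided ${\cal B}$ is.

We are free to choose $e$. Since $\det{\cal B}$ is a real polynomial in $e$, it
is enough to find a complex $e$ for which it is not zero. Take
$e=\sum z_\alpha e_\alpha$. For $q\geq3$, $F_0$ contains only complete factors
$J_\gamma$ and $\sigma_\gamma$. Hence $e^{2s-2}$ contributes only through
products of the $z_\gamma^2J_\gamma\sigma_\gamma$, and ${\cal B}$ is block
diagonal in the pairs.

The entry ${\cal B}(\partial_\alpha,\partial_{\alpha'})$ is a sum over sets
$C\subset\{1,\dots,q\}$ with $\alpha\in C$ and $|C|=q-s+1$. Up to a common
nonzero factor, each term is $z_\alpha^2\prod_{\gamma\notin C}z_\gamma^2$ times
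the coefficient of $\prod_{\gamma\in C}\sigma_\gamma$ in
$f_0\prod_{\gamma\in C\setminus\alpha}f_\gamma$. Different sets give different
monomials in $z$.

As $|C|\leq q-1$, we can take for $C$ an interval with
$1\notin C\setminus\alpha$. Its coefficient is
$(|C|-1)!\sum_{\gamma\in C}y_\gamma$, which is not zero, being a sum of fewer
than $q$ consecutive $q$-th roots of unity. So ${\cal B}$ is invertible for
generic $z$. For $q=2$ the single factor $F_0$ must supply $J_0$, so only
$f_0=\sigma$ enters and the same conclusion holds. Thus:

\medskip\noindent{\bf Lemma 5:} Every theory of degree $q$ that is not CS has a
real nondegenerate point.

\subsection{$2\leq k<q$: Lower Degree}

By Lemma 3 it suffices to treat $P=F^ke^l/(k!\,l!)$, where $l=2(q-k)\geq2$ and
$e=\sum\rho_i$. We first construct a complex point at which only one family of
blocks of $\Omega$ is singular. We then remove that singularity, and finally
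pass to a real point.

\subsubsection{Block structure}

Take
\begin{equation}
F_0=\sum_{i<j}r_{ij}\rho_i\rho_j+J_0\sigma ,
\end{equation}
where $r_{ij}$ depends only on the pairs to which $i$ and $j$ belong. View the
$r_{ij}$ as weights on the edges of the complete graph with $m$ vertices. For a
set $S$ of vertices, let $G_S$ be the total weight of the matchings with
$k-|S|/2$ edges that avoid $S$. Expanding $P$, the constraints become
\begin{equation}
G_\emptyset=0,\qquad G_{\beta\beta'}=0\quad(\beta=1,\dots,q). \label{Gcon}
\end{equation}
Likewise $\Omega(u,w)=\langle uw\rangle$, where the linear functional
$\langle\,\cdot\,\rangle$ is given by
\begin{equation}
\langle J_0\rho_i\rho_j\rangle=G_{ij},\qquad
\langle J_\alpha\rho_i\rho_j\rangle=G_{\alpha\alpha'ij}\quad(\alpha\geq1),
\end{equation}
and vanishes on all monomials not of this form. Write
$\Gamma_\alpha(\beta,\gamma)=\langle J_\alpha\rho_i\rho_j\rangle$ for $i\neq j$
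in the pairs $\beta,\gamma\geq1$. It is zero if $\alpha\in\{\beta,\gamma\}$, and
$\Gamma_0(\beta,\beta)=0$ by (\ref{Gcon}). Define the $q\times q$ matrices
\begin{equation}
(M^0)_{\beta\gamma}=\Gamma_0(\beta,\gamma),\qquad
(M^\beta)_{\alpha\gamma}=\Gamma_\alpha(\beta,\gamma)\quad
(0\leq\alpha\leq q,\ \alpha\neq\beta).
\end{equation}

Both $e$ and $F_0$ are invariant under $H=SL(2)^{q+1}$, whose factors act on the
doublets $V_\alpha={\rm span}(\theta_\alpha,\theta_{\alpha'})$ and dually on the
$dx$'s. Inequivalent representations of $H$ are orthogonal for $\Omega$. On
each isotypic component below, $\Omega$ is an invariant symplectic form times a
symmetric matrix. The labels of the doublets in each item are distinct.
\begin{enumerate}
\item[(i)] $V_\alpha\otimes V_\beta\otimes V_\gamma$. For
$\alpha,\beta,\gamma\geq1$ there are three copies, according to which doublet
is carried by the one-form. The diagonal entries are multiples of
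$\langle J_\alpha J_\beta\sigma_\gamma\rangle=0$. The off-diagonal ones are
$\pm\Gamma_\alpha(\beta,\gamma)$ and its two permutations, and the determinant
is twice their product. For $\alpha=0$ there are two copies, and the matrix is
antidiagonal with entry $\pm\Gamma_0(\beta,\gamma)$.
\item[(ii)] $V_\alpha\otimes{\rm Sym}^2V_\beta$, $\beta\geq1$. There is one
copy, with entry $\pm\Gamma_\alpha(\beta,\beta)$.
\item[(iii)] $V_0$. There are $q$ copies, generated by $\theta_0e_\beta$, and
the matrix is a multiple of $M^0$.
\item[(iv)] $V_\beta$, $\beta\geq1$. There are $2q$ copies, generated by
$J_\alpha dx^{\beta'}$ ($\alpha\neq\beta$) and $\theta_\beta e_\gamma$
($1\leq\gamma\leq q$). The first $q$ pair to zero among themselves. Their
pairing with the last $q$ is $M^\beta$, up to nonzero factors in its columns.
\end{enumerate}
The dimensions add up to
$24\binom q3+16\binom q2+6q^2+2q+4q^2=mN$, so the list is complete. Consider
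the condition:
\begin{quote}
$(*)$ The matrices $M^0,\dots,M^q$ are invertible, and all
$\Gamma_\alpha(\beta,\gamma)$ with $\alpha\notin\{\beta,\gamma\}$ are nonzero,
except the $\Gamma_0(\beta,\beta)$.
\end{quote}
Under $(*)$, the only singular blocks are those of type (ii) with $\alpha=0$.

\subsubsection{Choice of the weights}

For a set $W$ of vertices, consider the matching polynomial \cite{HL}
$\varphi^W(x)=\sum_jm_j(W)x^{|W|-2j}$, where $m_j(W)$ is the total weight of the
matchings in $W$ with $j$ edges. For any polynomial, $\varphi_j$ will denote its
$j$-th derivative at $x=0$. Then $l!\,G_S=\varphi^W_l$, with $W$ the complement
of $S$.

Joining a new vertex to all of $W$ with weight $\lambda$ multiplies $\varphi^W$
by the operator $x+\lambda\partial$. Joining two such vertices, with mutual
weight $\lambda+\mu$, multiplies it by $(x+\lambda\partial)^2+\mu$.

Let $n=q-1\geq2$, so that $2n-l=2k-2$. Among the pairs $2,\dots,q$, assign
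weight $1+\mu$ inside each pair and weight $1$ between different pairs. Join
pair $1$ to all other vertices with weight $\lambda$. With $X=x+\partial$ and
$Z=X^2+\mu$, a set of $b$ full pairs and $s$ single vertices from the pairs
$2,\dots,q$ has polynomial $X^sZ^b1$. Adding pair $1$ and taking the $l$-th
derivative gives
\begin{equation}
{\cal L}\varphi=l(l-1)\varphi_{l-2}+c\,\varphi_l+\lambda^2\varphi_{l+2},
\end{equation}
where $c$ can be chosen freely by adjusting $r_{11'}$. In terms of
$\psi=Z^n1$, $\chi=Z^{n-1}1$ and $\eta=Z^{n-2}1$, the constraints (\ref{Gcon})
are
\begin{equation}
\psi_l=0,\qquad{\cal L}\psi=0,\qquad{\cal L}\chi=0 . \label{three}
\end{equation}

Since $[\partial,X]=1$, the polynomials $p=Z^b1$ and $\tilde p=Z^{b-1}1$ satisfy
\begin{equation}
p'=2bX\tilde p,\qquad 2b\mu\,\tilde p=2b\,p-xp'-p''. \label{ops}
\end{equation}
For their derivatives at the origin this means
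\begin{align}
p_{j+2}&=2b\,[(j+1)\tilde p_j+\tilde p_{j+2}], \label{I1}\\
2b\mu\,\tilde p_j&=(2b-j)p_j-p_{j+2}, \label{I2}\\
p_{j+4}&=(j+1)(2b-j)p_j-(\mu+2j+3-2b)p_{j+2}, \label{I3}
\end{align}
the last line being a consequence of the first two.

Expanding $Z^n$ and using $(X^{2i}1)_l=(2i)!/(2^jj!)$, $j=i-l/2$, one finds
\begin{equation}
\psi_l\propto\sum_{j=0}^{k-1}\binom{k-1}{j}(l+1)(l+3)\cdots(l+2j-1)\,
\mu^{k-1-j}.
\end{equation}
No root $\mu$ is zero. Put $v=\mu+l+1$. For $k=2$ the only root has $v=0$. For
$k\geq3$, the first three coefficients show that the sum of $v^2$ over the
roots is $-2(k-1)(k-2)(l+1)<0$. We can then choose a root with $v$ {\em not
real}, and we do so.

At this root $\chi_l\neq0$. Otherwise (\ref{I2}) would give $\psi_{l+2}=0$, and
(\ref{I3}) would lead to $\psi_{2n}=0$, whereas $\psi_{2n}=(2n)!$. We divide all
quantities by $\chi_l$. Equations (\ref{I1}) and (\ref{I2}) for $b=n$, and
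(\ref{I3}) for $b=n-1$, then give
\begin{gather}
\chi_{l-2}=-\frac1{l-1},\qquad\chi_l=1,\qquad\chi_{l+2}=-v,\qquad
\chi_{l+4}=(l+1)(2k-4)+(v-2k+6)v,\nonumber\\
\psi_{l-2}=-\frac{n\mu}{k(l-1)},\qquad\psi_{l+2}=-2n\mu .
\end{gather}
The last two equations in (\ref{three}) are solved by
\begin{equation}
\lambda^2=-\frac l{2k},\qquad c=l+\lambda^2v .
\end{equation}
Thus $\lambda$ is imaginary. We choose its sign so that
${\rm Im}\,\lambda\;{\rm Im}\,v\geq0$. Substitution gives
\begin{equation}
{\cal L}(x\chi')=\frac lk(2k+v),\qquad
{\cal L}\chi''=\frac lk(2l+2-2k-3v). \label{Lvalues}
\end{equation}

For distinct $\alpha,\beta,\gamma\geq2$, and in units of $\chi_l/l!$, the
entries of $\Omega$ are
\begin{align}
g_1&:=\Gamma_0(1,\beta)=[(x+\lambda\partial)X\chi]_l=-\lambda\mu,\nonumber\\
g&:=\Gamma_0(\beta,\gamma)=-2\lambda g_1/(n-1),\nonumber\\
A_1&:=\Gamma_1(\beta,\beta)=\Gamma_\beta(1,1)=\chi_l=1,\nonumber\\
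A&:=\Gamma_\alpha(\beta,\beta)={\cal L}\eta=\frac l{k(n-1)},\nonumber\\
B_1&:=\Gamma_1(\beta,\gamma)=(X^2\eta)_l=-\frac{\mu+1}{2n-2},\nonumber\\
B_2&:=\Gamma_\alpha(1,\beta)=[(x+\lambda\partial)X\eta]_l
=\frac{l-\lambda v}{2n-2},\nonumber\\
B&:=\Gamma_\alpha(\beta,\gamma)={\cal L}(X^2Z^{n-3}1)
=\frac{l\,(2l-2k-3v)}{k(2n-2)(2n-4)} .
\end{align}
Here $g_1$ and $B_2$ follow from the first identity in (\ref{ops}), and $B_1$
from $\psi''=2n[\chi+(2n-2)X^2\eta]$. The value of $g$ follows from Euler's
relation $\sum r_{ij}G_{ij}=kG_\emptyset=0$, which reads
$4n\lambda g_1+2n(n-1)g=0$. The value of $A$ follows from (\ref{Lvalues}) and
the second identity in (\ref{ops}), and that of $B$ from
${\cal L}\chi''=(2n-2)[A+(2n-4)B]$. The entry $B$ is absent when $n=2$, in
which case $k=l=2$ and $2l-2k-3v=0$.

Clearly $g_1$, $g$, $A_1$ and $A$ are nonzero. For $k=2$ all the $B$'s equal
$1$. For $k\geq3$, $B_1$ and $B$ are nonzero because $v$ is not real. Finally,
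$B_2=0$ would mean $v=-2k\lambda$, which our choice of sign excludes.

The matrices $M^0$, $M^1$ and $M^\beta$ ($\beta\geq2$) commute with
permutations of the labels $\geq2$, keeping $\beta$ fixed in the last case. On
vectors of zero sum over those labels they act as $-g$, $-B_2$ and $-B$. On
invariant vectors they act as
\begin{equation}
\begin{pmatrix}0&ng_1\\ g_1&(n-1)g\end{pmatrix},\qquad
\begin{pmatrix}0&ng_1\\ 1&(n-1)B_2\end{pmatrix},\qquad
\begin{pmatrix}0&g_1&(n-1)g\\ 1&0&(n-1)B_1\\ A&B_2&(n-2)B\end{pmatrix}.
\end{equation}
The first two are invertible. The determinant of the third is
\begin{equation}
g_1\,[(n-1)AB_1-(n-2)B-2\lambda B_2]
=\frac{g_1\,l\,(2k-4k\lambda-v)}{4k(n-1)} ,
\end{equation}
and it is nonzero by the same choice of sign. So $(*)$ holds.

\subsubsection{The remaining blocks}

Deform $F_0$ by $H$-invariant terms, which preserve the block structure:
\begin{equation}
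F=F_0+\varepsilon\sum_{\gamma\geq1}a_\gamma J_\gamma\sigma_\gamma
+b_0\,e_1e_2+b_1J_2\sigma_1+\sum_{\gamma\geq2}b_\gamma J_1\sigma_\gamma .
\end{equation}
By invariance, the only constraints are the $q+1$ components
$K_\alpha=J_\alpha K$. At $F_0$ they vary as
$\delta K_\alpha=\langle J_\alpha\,\delta F\rangle$, so
\begin{equation}
\frac{\partial K_0}{\partial b_0}=4g_1,\qquad
\frac{\partial K_\alpha}{\partial b_\gamma}=A_1\,\delta_{\alpha\gamma}
\quad(\alpha\geq0,\ \gamma\geq1). \label{jac}
\end{equation}
This Jacobian is triangular and invertible. The constraints therefore determine
$b_\alpha(\varepsilon)$. Moreover $b_0=O(\varepsilon^2)$, because
$\langle J_0J_\gamma\sigma_\gamma\rangle=0$.

The entry of a singular block is $P_FJ_0J_\beta\sigma_\beta$. Its first
variation along $J_\gamma\sigma_\delta$, with $\gamma,\delta\geq1$, is
$\delta_{\gamma\delta}\Gamma_\gamma(\beta,\beta)$. Along our curve it equals
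\begin{equation}
\varepsilon\sum_{\gamma\neq\beta}a_\gamma\Gamma_\gamma(\beta,\beta)
+O(\varepsilon^2).
\end{equation}
For generic $a_\gamma$ and small $\varepsilon\neq0$, this is nonzero for every
$\beta$, and the other blocks remain invertible. We obtain a complex
nondegenerate point $F_*$, arbitrarily close to $F_0$.

\subsubsection{Reality}

Work in the span of the monomials $\rho_i\rho_j$ and $J_\alpha\sigma_\beta$,
which contains $F_0$ and $F_*$. Its elements are invariant under the diagonal
torus of $H$, so the only constraints are again the $K_\alpha$. They are
polynomials with real coefficients. Let $b_0$ now be the coefficient of
$\rho_1\rho_2$ alone. The Jacobian (\ref{jac}) remains invertible at $F_0$, and
hence at $F_*$.

The monomials with coefficients $b_0,b_2,\dots,b_q$ all contain $\theta_1$.
Therefore $K_1$ does not depend on these variables, and the other $K_\alpha$ are
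jointly affine in them. Also, $K_1$ is affine in $b_1$. Solving first for $b_1$
and then for the rest expresses all the $b_\alpha$ as rational functions, with
real coefficients, of the remaining coordinates.

Then $\det\Omega$ is a rational function of those coordinates. It is nonzero at
$F_*$, so it is nonzero for generic real values. With Lemma 3, this proves:

\medskip\noindent{\bf Lemma 6:} Every theory of degree $2\leq k<q$ has a real
nondegenerate point.

\subsection{The Number of Degrees of Freedom}

Lemmas 2 and 4 settle the CS case, and Lemmas 1, 5 and 6 settle all the others.
At a nondegenerate point the spatial torsion cannot vanish. If it did, $P_F$
would not contain $\theta_{0'}$, and the components $\omega^{ab}_i$, which are
more than half of the total, would span an isotropic subspace. Collecting these
statements, we have the

\medskip\noindent{\bf Theorem:} Let $d\geq5$ be odd, and consider a first order
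LL theory of degree $k\geq2$ with arbitrary real coefficients.

\smallskip\noindent{\bf a:} If the theory is not CS, it has an open sector of
real analytic Lorentzian solutions with nonzero torsion and exactly
$d(d+1)(d-3)/4$ degrees of freedom.

\smallskip\noindent{\bf b:} If the theory is CS, it has a regular sector with
exactly $d(d+1)(d-3)/4-(d-1)/2$ degrees of freedom.

\smallskip\noindent In each case, no regular sector has more.

\subsection{Examples}

In the lowest dimensions the numbers are
\begin{center}
\begin{tabular}{l|cccc}
$d$&5&7&9&11\\ \hline
Einstein-Hilbert&5&14&27&44\\
Chern-Simons&13&53&131&259\\
all other LL theories&15&56&135&264
\end{tabular}
\end{center}

In five dimensions part {\bf a} can be checked directly. After a shift, any
theory with $k=2$ has $P\propto F^2+(\kappa/6)e^4$, and it is CS only if
$\kappa=0$. Take $e=\sum\rho_i$, and replace $f_2$ by $f_2+\kappa f_1$ in
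(\ref{five}). Then
\[
F^2=-4\kappa J_1J_2\sigma_1\sigma_2=-(\kappa/6)e^4 ,
\]
so the constraints hold exactly. The three two-forms remain nondegenerate,
since $(f_2+\kappa f_1)^2=-2(1+\kappa^2)\sigma_1\sigma_2$.

Let $\hat f_\alpha$ be multiplication by the new $f_\alpha$, as an invertible
map from one-forms to three-forms. Eliminating $u_1$ and $u_2$ from
(\ref{cartan}) leaves
\begin{equation}
(\hat f_1\hat f_0^{-1}\hat f_2+\hat f_2\hat f_0^{-1}\hat f_1)\,u_0=0 .
\end{equation}
At $\kappa=0$ this operator vanishes, since the kernel is then four-dimensional.
It therefore equals $2\kappa\hat f_1\hat f_0^{-1}\hat f_1$. So the $60\times60$
matrix $\Omega$ is invertible for every $\kappa\neq0$, and
${\cal N}=(60-30)/2=15$.

\section{Even Dimensions and Torsional Terms}

\subsection{Born-Infeld-Like Gravity}

After a shift, the BI theory has $P\propto F^ke$ with $k=(d-2)/2$. This is the
leading term of every theory of the same degree. By Lemma 3, any rank of
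$\Omega$ reached at a real solvable point of the BI theory is reached or
exceeded in all those theories. If BI gravity has a real nondegenerate point,
so do they. The argument that selected the BI coefficients is also subject to
the objection of Section II C.

The exact count in even dimensions is not obtained here. For
$d\equiv2\pmod4$ the size $mN$ of $\Omega$ is odd, so Lemma 1 supplies only the
upper bound.

\subsection{Torsion Explicitly in the Lagrangian}

The proof of Lemma 1 uses only the identities (\ref{Noether}) and the fact that
the field equations are exterior polynomials in $e$, $T$ and $R$. Both
properties hold for the torsional Lagrangians of \cite{MZ}, so ${\cal N}_{\max}$
bounds that family too. By the implicit function theorem, the bound is still
attained when sufficiently small torsional terms are added to any theory in
part {\bf a}.

The AdS-invariant torsional Lagrangians found in \cite{TZ} for
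$d\equiv3\pmod4$ behave differently. They are CS forms, whose field equations
involve only the AdS curvature, and this is all that the proof of Lemma 2
requires. For any values of their coefficients, they stay at least $(d-1)/2$
below the bound.

\section{Discussion and Summary}

\subsubsection{Symmetry and Degrees of Freedom}

The coefficients found in \cite{TZ} are special because they enlarge the gauge
symmetry \cite{Cham,MRD}. That is also why they lose degrees of freedom. In a
CS theory the spatial diffeomorphisms are independent of the $N$ internal gauge
transformations, and they remove $d-1$ more functions from the initial data.
Away from the CS point, (\ref{contract}) no longer makes these directions null,
and they supply $(d-1)/2$ further degrees of freedom.

\subsubsection{Range of Validity}

The solutions constructed here are local and analytic. Nothing is claimed about
hyperbolicity, stability or the sign of the energy. Nondegenerate points
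require torsion, so the maximally symmetric vacua are not among them, and
linearization around those vacua does not reveal the full count. Sectors with
dependent constraints, where the canonical count does not apply \cite{MTZ}, are
not covered.

\subsubsection{Summary}

The number of degrees of freedom of first order LL gravity has been determined
for all coefficients in every odd dimension $d\geq5$. It takes three values:
$d(d-3)/2$ for the Einstein-Hilbert action, $d(d+1)(d-3)/4-(d-1)/2$ for the CS
theories, and $d(d+1)(d-3)/4$ for all the rest. Asking for the largest number
therefore excludes the CS theories and leaves the coefficients otherwise free.
Asking for the smallest number among theories nonlinear in the curvature
selects precisely the CS coefficients.

\end{document}
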